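\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ST}{{\mathcal S}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\LLdn}{{\mathbb L}_{\bullet}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Path}{\operatorname{Path}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\arf}{\operatorname{arf}}

\title{Composition formulae for piecewise linear and smooth manifold structures}
\author{Claude}
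\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ranicki's composition formula $(P,fg)=(N,f)+f_*(P,g)$ describes how the abelian group $\ST^{TOP}(M)$ depends on the topological manifold $M$ within its homotopy type, in dimensions $n\geqslant5$. We extend the formula to $PL$ manifolds in all these dimensions, and determine the dimensions $n\geqslant 5$ in which it extends to smooth manifolds. It holds for all smooth $n$-manifolds if and only if $n\leqslant6$, and for all simply-connected ones if and only if $n\equiv1,2\pmod4$. In each remaining case there is a manifold whose smooth structure set has no group structure invariant under diffeomorphisms.
\end{abstract}
\maketitle

\section*{Introduction}

Let $CAT$ be one of $TOP$, $PL$, $DIFF$. An element $(N,f)$ of the structure set $\ST^{CAT}(M)$ of an $n$-dimensional $CAT$ manifold $M$ is represented by a homotopy equivalence $f:N\to M$ of $CAT$ manifolds, taken up to homotopy and $CAT$ isomorphism of $N$. For $n\geqslant5$ there is the surgery exact sequence of pointed sets
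$$L_{n+1}(\Z[\pi_1(M)])\longrightarrow\ST^{CAT}(M)\xrightarrow{\ \eta\ }[M,G/CAT]\xrightarrow{\ \theta\ }L_n(\Z[\pi_1(M)])~.$$
Manifolds will be closed, connected and oriented, apart from handlebodies and bordisms. Homotopy equivalences will be simple and orientation-preserving.

Ranicki \cite[Theorem 2.3]{comp} proved that in the abelian group $\ST^{TOP}(M)$
$$(P,fg)~=~(N,f)+f_*(P,g)\eqno{(*)}$$
for all homotopy equivalences $f:N\to M$, $g:P\to N$ in dimension $n\geqslant5$. This is the analogue for structures of the formula of Brumfiel \cite{brumfiel} and Madsen, Taylor and Williams \cite{mtw} for normal invariants, which is valid in all three categories. The object of this paper is to decide how far $(*)$ is valid outside $TOP$.

We say that {\it the composition formula holds} for a class of $CAT$ manifolds closed under homotopy equivalence if the sets $\ST^{CAT}(M)$ have group structures, with neutral element $(M,1)$, and there are morphisms $f_*:\ST^{CAT}(N)\to\ST^{CAT}(M)$ satisfying $(*)$. The $f_*$ are then automatically functorial. The groups are not required to be abelian, or to be related to the surgery sequence.

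\begin{main}
Let $n\geqslant5$.

{\rm(i)} The composition formula holds for all $n$-dimensional $PL$ manifolds.

{\rm(ii)} It holds for all $n$-dimensional smooth manifolds if and only if $n\leqslant6$.

{\rm(iii)} It holds for all simply-connected $n$-dimensional smooth manifolds if and only if $n\equiv1,2\pmod4$.

\noindent In the positive cases the groups can be taken to be abelian. In each negative case there is a manifold $M$ such that no group structure on $\ST^{DIFF}(M)$ is preserved by the orientation-preserving diffeomorphisms of $M$.
\end{main}

The last statement excludes $(*)$, since for a diffeomorphism $f$ of $M$ the formula says that composition with $f$ is the automorphism $f_*$. Dimension $4$ and nonorientable manifolds are not treated.

Group structures on the structure set of a fixed manifold go back to Quinn \cite{quinn1}, Siebenmann \cite[Essay V, Appendix C]{ks} and Nicas \cite{nicas}. The point of (i) is that the addition can be made independent of the base manifold, up to translation.

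The closest earlier work in the smooth case is that of Crowley \cite{crowley}; see also \cite[\S11.8]{lm}. Answering questions of Nicas and of Weinberger \cite{weinberger}, he showed that $\ST^{DIFF}(S^3\times S^4)$ has no group structure making the surgery sequence one of groups, and that the image of $\ST^{DIFF}(S^4\times S^4)$ in $\ST^{TOP}(S^4\times S^4)$ is not a subgroup. These results exclude group structures compatible with particular maps, and so leave $(*)$ undecided. We use the same quadratic term in the signature as he does, and add torsion to the manifolds so that diffeomorphisms detect it. In dimension $7$ the effect of such diffeomorphisms on smooth structures appears in the work of Crowley and Nordstr\"om \cite{cn} on the generalized Eells-Kuiper invariant. The case $n\equiv2\pmod 4$ of (iii) also follows directly from Brumfiel's formula and the known additivity of the Kervaire invariant.

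\S1 recalls the surgery fibration in a form which does not involve a base manifold, and gives a criterion for the composition formula. \S2 verifies the criterion for $PL$ manifolds (Theorem \ref{pl}), and deduces the smooth case for $n=5,6$. \S3 verifies it for simply-connected smooth manifolds with $n\equiv1,2\pmod4$ (Theorem \ref{kervaire}). \S4 constructs the counterexamples (Theorem \ref{failure}). Together these prove the Main Theorem.

\section{The surgery fibration}

Let $\LLdn$ be the $1$-connective quadratic $L$-spectrum of $\Z$. For a space $X$ let $\LL(X)$ be the spectrum with homotopy groups $L_*(\Z[\pi_1(X)])$, and let $A:X_+\wedge\LLdn\to\LL(X)$ be the assembly map. Ranicki's structure group $\ST_{n+1}(X)$ is $\pi_n$ of the homotopy fibre of $A$. We shall use the fact that $\LLdn$ and $\LL(*)$ are $2$-locally generalized Eilenberg-MacLane spectra (Taylor and Williams \cite{tw}).

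We work with spectra parametrized over $B=BSG$. For $b\in B$ let $\Sp_b$ be the fibre of the universal stable spherical fibration of virtual dimension $0$, and let $F_b=F_b^{CAT}$ be the homotopy fibre of $BSCAT\to B$. Define $D=D^{CAT}$ by the cofibration sequences
$$D_b\longrightarrow\Sp_b\wedge(F_b)_+\longrightarrow\Sp_b\xrightarrow{\ \partial\ }\Sigma D_b~.$$
Given a parametrized spectrum $E$ and a map $\nu:X\to B$, write $E(X)$ for the homotopy colimit of the $E_{\nu(x)}$ over $X$. Thus $\Sp(X)$ is the Thom spectrum of $\nu$, and
$$D^{CAT}(B)~=~\Sigma^{-1}(MSG/MSCAT)~.$$
An ordinary spectrum $E'$ will be regarded as a constant family. A fibrewise map $E\to E'$ is then the same as a map $E(B)\to E'$.

Now let $X$ be a connected oriented $n$-dimensional finite simple Poincar\'e complex, with Spivak structure $\nu:X\to B$, $\rho:S^n\to\Sp(X)$. By the uniqueness of Spivak structures, a homotopy equivalence extends to an equivalence of triples $(X,\nu,\rho)$. {\it Natural} will mean natural for such equivalences. Put
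$$o_X~=~\partial\rho\in\Omega^{\infty+n-1}D(X)~,$$
and let $\TT^{CAT}(X)$ be the space of lifts of $\nu$ to $BSCAT$. A lift determines a nullhomotopy of $\partial$ over $X$. Hence every fibrewise map $\alpha:D\to E$ gives a natural map to a space of paths
$$t_\alpha~:~\TT^{CAT}(X)\to\Path(\Omega^{\infty+n-1}E(X);0,\alpha o_X)~.$$

\begin{proposition}\label{surgery}
{\rm(Quinn \cite{quinn1,quinn2}, Ranicki \cite{tso}, \cite[\S\S16--18]{book})}
There is a map of spectra $\sigma:\Sigma^{-1}(MSG/MSTOP)\to\LLdn$, regarded also as a fibrewise map $D^{CAT}\to D^{TOP}\to\LLdn$, with the following properties.

{\rm(i)} It is a map of homotopy $MSO$-modules. Its restriction $\Sigma^\infty G/TOP\to\LLdn$ to the fibre over the base point is adjoint to the surgery equivalence $G/TOP\simeq\Omega^\infty\LLdn$.

{\rm(ii)} There is a natural path $\gamma_X$ from $0$ to $A\sigma o_X$ in $\Omega^{\infty+n-1}\LL(X)$. For $n\geqslant5$ the set $\ST^{CAT}(X)$ is naturally $\pi_0$ of the homotopy fibre over $\gamma_X$ of
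$$At_\sigma~:~\TT^{CAT}(X)\to\Path(\Omega^{\infty+n-1}\LL(X);0,A\sigma o_X)~.$$
Here homotopy equivalences act on structure sets by composition.
\end{proposition}

This is the theory of the total surgery obstruction, which we quote. The translation into the language of the references is as follows. The spectrum $X_+\wedge D^{TOP}(B)$ is the bordism spectrum of normal pairs over $X$ with manifold boundary. The algebraic boundary of such a pair is a quadratic Poincar\'e complex over $\Z[\pi_1(X)]$. This gives a natural map to $\LL(X)$, which factors as $A(1\wedge\sigma)$ by the universal property of assembly \cite{ww}.

The point $o_X$ is the pair $(X,\emptyset)$. Its algebraic boundary is contractible by Poincar\'e duality, which gives $\gamma_X$. The path assigned to a lift of $\nu$ is the mapping cylinder of the corresponding normal map, and its algebraic boundary is the quadratic kernel. The same applies to the simplices of $\TT^{CAT}(X)$. So $At_\sigma$ is the surgery obstruction map, and (ii) is Quinn's surgery fibration. See K\"uhl, Macko and Mole \cite{kmm} for the details of the algebraic identifications, and Lurie \cite{lurie} for another account without a base manifold.

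\begin{lemma}\label{duality}
Let $\alpha:D\to E$ be a fibrewise map such that for $b\in B$, $\xi_0\in F_b$ the map
$$F_b\to\Map(\Sp_b,E_b)~;~\xi\mapsto\alpha(\xi-\xi_0)$$
is a homotopy equivalence. If $\TT^{CAT}(X)$ is nonempty then $t_\alpha$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
Choose $\xi_0\in\TT^{CAT}(X)$, and use $t_\alpha(\xi_0)$ to identify the path space with $\Omega^{\infty+n}E(X)$. Up to sign, $t_\alpha$ becomes $\xi\mapsto\alpha(\xi_*\rho-\xi_{0*}\rho)$. This is the composite
$$\Gamma(X;F_\nu)\to\Gamma(X;\Map(\Sp_\nu,E_\nu))\to\Omega^{\infty+n}E(X)$$
of the map of section spaces induced by the given equivalences, and evaluation on $\rho$. The second map is the Poincar\'e duality equivalence with coefficients in a parametrized spectrum \cite{klein}.
\end{proof}

It is enough to check the hypothesis at one pair $(b,\xi_0)$, since $BSCAT$ is connected. The following criterion will give all our composition formulae.

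\begin{lemma}\label{criterion}
Suppose that to each $X$ in a class closed under homotopy equivalence there are naturally assigned a map $\varphi:Y\to Z$, points $y,y'\in Y$, and a path $\gamma$ from $\varphi y$ to $\varphi y'$. Suppose that $\ST^{CAT}(X)$ is naturally $\pi_0$ of the homotopy fibre over $\gamma$ of
$$\varphi~:~\Path(Y;y,y')\to\Path(Z;\varphi y,\varphi y')~.$$
Let $\F_X$ be the homotopy fibre of $\varphi:Y\to Z$ over $\varphi y$, based at $y$. Then the composition formula holds for the $CAT$ manifolds in the class, with $\ST^{CAT}(M)\cong\pi_1(\F_M)$.
\end{lemma}
\begin{proof}
The homotopy fibre over $\gamma$ is the space of paths in $\F_X$ from $y$ to $(y',\gamma)$. Thus $\pi_1(\F_M)$ acts freely and transitively on $\ST^{CAT}(M)$. We write the action on the right, and define a bijection $s:\ST^{CAT}(M)\to\pi_1(\F_M)$ by $(N,f)=(M,1)\cdot s(f)$. By naturality, composition with $f$ is equivariant with respect to $f_*:\pi_1(\F_N)\to\pi_1(\F_M)$. Applying it to $(P,g)=(N,1)\cdot s(g)$ gives
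$$(P,fg)~=~(N,f)\cdot f_*s(g)~=~(M,1)\cdot s(f)\,f_*s(g)~.$$
Hence $s(fg)=s(f)\,f_*s(g)$.
\end{proof}

\section{The composition formula for $PL$ manifolds}

The space $BSPL$ is the homotopy fibre of the Kirby-Siebenmann class $ks:BSTOP\to K(\Z/2,4)$ \cite{ks}. The product of $ks$ and the mod $2$ Thom class is a fibrewise map
$$\chi~:~D^{TOP}_b\to\Sp_b\wedge(F_b^{TOP})_+\to\Sigma^4H\Z/2~,$$
with a preferred nullhomotopy on $D^{PL}$. The main step is to factor $\chi$ through $L$-theory, by a map which is allowed to vary over $B$.

\begin{lemma}\label{kappa}
There is a fibrewise map $\kappa:\LLdn\to\Sigma^4H\Z/2$ over $B$ such that $\kappa\sigma$ is fibrewise homotopic to $\chi$.
\end{lemma}
\begin{proof}
Let $C$ be the fibrewise cofibre of $\sigma:D^{TOP}\to\LLdn$. The obstruction to extending $\chi$ over $\LLdn$ is a class in $H^5(C(B);\Z/2)$.

Over the base point $\sigma$ is the counit $\Sigma^\infty\Omega^\infty\LLdn\to\LLdn$, which is onto on all homotopy groups. Since $G/TOP$ is simply-connected, Freudenthal's theorem shows that it is also injective in degrees $\leqslant3$. Thus every $C_b$ is $4$-connected. As $B$ is connected, the Serre spectral sequence shows that
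$$H^5(C(B);\Z/2)\to H^5(C_b;\Z/2)$$
is injective. It is therefore enough to extend $\chi$ on one fibre, that is, to show that $ks\in H^4(G/TOP;\Z/2)$ comes from $H^4(\LLdn;\Z/2)$.

In the relevant range $\LLdn$ is $2$-locally $\Sigma^2H\Z/2\vee\Sigma^4H\Z$. So $H^4(G/TOP;\Z/2)$ is spanned by the stable classes $Sq^2\iota_2$ and $\iota_4$, and every class comes from $H^4(\LLdn;\Z/2)$.
\end{proof}

Fix $\kappa$ and the homotopy once and for all. Let $E$ be the fibrewise homotopy fibre of $\kappa$. The nullhomotopy of $\chi$ on $D^{PL}$ lifts $\sigma$ to $\sigma^{PL}:D^{PL}\to E$. For any space $X$ with a map $\nu:X\to B$ define
$$\ST^{PL}_{n+1}(X,\nu)~=~\pi_n\bigl(\text{homotopy fibre of }E(X)\to X_+\wedge\LLdn\xrightarrow{A}\LL(X)\bigr)~.$$
These abelian groups are homotopy invariant functors of spaces over $B$. By construction there is an exact sequence
$$\dots\to H_{n-3}(X;\Z/2)\to\ST^{PL}_{n+1}(X,\nu)\to\ST_{n+1}(X)\to H_{n-4}(X;\Z/2)\to\dots~.$$

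\begin{theorem}\label{pl}
For $PL$ manifolds $M$ of dimension $n\geqslant5$ there are bijections
$$\ST^{PL}(M)\to\ST^{PL}_{n+1}(M,\nu_M)~;~(N,f)\mapsto s(f)$$
such that $s(fg)=s(f)+f_*s(g)$ for all homotopy equivalences $f:N\to M$, $g:P\to N$ of $PL$ manifolds.
\end{theorem}
\begin{proof}
Over the base point of $B$ the maps $\sigma^{PL}$, $\sigma$ and the homotopy $\kappa\sigma\simeq\chi$ give a map of fibration sequences
$$\begin{array}{ccccc}
G/PL&\longrightarrow&G/TOP&\xrightarrow{\ ks\ }&K(\Z/2,4)\\
\downarrow&&\downarrow&&\Vert\\
\Omega^\infty E_*&\longrightarrow&\Omega^\infty\LLdn&\xrightarrow{\ \kappa\ }&K(\Z/2,4)~.
\end{array}$$
The middle map is an equivalence by Proposition \ref{surgery} (i), and hence so is the left one. By Lemma \ref{duality}, $t_{\sigma^{PL}}$ is an equivalence. It identifies the map $At_\sigma$ of Proposition \ref{surgery} (ii) with the map of path spaces induced by
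$$\varphi~:~\Omega^{\infty+n-1}E(M)\to\Omega^{\infty+n-1}\LL(M)~.$$
Lemma \ref{criterion} applies, with $\pi_1(\F_M)=\ST^{PL}_{n+1}(M,\nu_M)$.
\end{proof}

\begin{remark}
The same argument with $\LLdn$ in place of $E$ gives the composition formula in $TOP$. The map $E\to\LLdn$ shows that $\ST^{PL}(M)\to\ST^{TOP}(M)$ is a morphism of groups.
\end{remark}

\begin{corollary}
The composition formula holds, with abelian groups, for all smooth manifolds of dimensions $5$ and $6$.
\end{corollary}
\begin{proof}
Since $PL/O$ is $6$-connected, smoothing theory \cite{hm} shows that in these dimensions $\ST^{DIFF}(M)\to\ST^{PL}(M)$ is a bijection. It commutes with composition.
\end{proof}

\section{The Whitney sum and the Kervaire invariant}

In this section $n\equiv1,2\pmod4$, and homology and cohomology have coefficients $\Z/2$. Let $m$ be the one of $n$, $n+1$ which is congruent to $2$ modulo $4$. Choose a map $\arf:\LL(*)\to\Sigma^mH\Z/2$ which is an isomorphism on $\pi_m$. The composite of $\sigma$ and $\arf$ is a class in $H^m(D^{DIFF}(B))$, which corresponds under the Thom isomorphism to a class
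$$\K\in H^{m+1}(BSG,BSO)~.$$
Relative Kervaire classes of this kind were studied by Brumfiel and Morgan \cite{bm}.

Consider the fibration of infinite loop spaces, with respect to the Whitney sum,
$$BSO\longrightarrow BSG\xrightarrow{\ q\ }R=B(G/O)~.$$
The monomials $w_I$ in the Stiefel-Whitney classes $w_2,w_3,\dots$ of $BSG$ restrict to a basis of $H^*(BSO)$. So $H^*(BSG,BSO)$ injects into $H^*(BSG)$, and by the Leray-Hirsch theorem
\begin{equation}\label{lh}
\K~=~\sum_Iw_I\,q^*K_I\quad\text{with}\quad K_I\in\widetilde H^*(R)~.
\end{equation}
This alone will give the composition formula. The next lemma is needed to make the groups abelian. Write $\epsilon_*:\widetilde H_r(G/O)\to H_{r+1}(R)$ for the homology suspension, $\epsilon^*$ for its dual, and $U$ for the image of $\epsilon_*$. The elements of $U$ are primitive.

\begin{lemma}\label{squares}
$\langle K_I,u^2\rangle=0$ for all $I$ and all $u\in U$.
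\end{lemma}
\begin{proof}
The Whitney sum gives a map $j:BSO_+\wedge\Sigma(G/O)\to BSG/BSO$, and by \eqref{lh}
$$j^*\K~=~\sum_Iw_I\otimes\epsilon^*K_I~.$$
On Thom spectra $j$ is the $MSO$-linear extension $MSO\wedge G/O\to D^{DIFF}(B)$ of the inclusion of the fibre. By Proposition \ref{surgery} (i) its composite with $\sigma$ factors through $MSO\wedge\LLdn$. By the K\"unneth theorem each $\epsilon^*K_I$ is therefore the restriction to $G/O$ of a class $k_I\in H^*(G/TOP)$ coming from $H^*(\LLdn)$.

Such a class is additive for the addition $+$ of $\Omega^\infty\LLdn$. The Whitney sum is
$$x\oplus y~=~x+y+(1+T)x\cdot y$$
(see \cite[\S3]{comp}), and the symmetrization $1+T$ from quadratic to symmetric $L$-theory is divisible by $8$ as a map of spectra \cite{tw,hln}. So $k_I$ is also additive for $\oplus$, that is, it is primitive.

Madsen \cite{madsen}, \cite[Chapter 7]{mm} proved that the second delooping of $G/TOP$ for the Whitney sum is $2$-locally a product of Eilenberg-MacLane spaces. The primitive classes of $G/TOP$ are thus sums of Steenrod operations on fundamental classes, and so are double suspensions. Restricting to $G/O$, we find a suspension class $K_I''\in H^*(R)$ with $\epsilon^*K_I''=\epsilon^*K_I$. Being primitive, $K_I''$ vanishes on $u^2$.

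Finally, for $h\in\widetilde H_r(G/O)$ we have $(\epsilon_*h)^2=\epsilon_*Q^{r+1}h$, with $Q^{r+1}$ the Dyer-Lashof operation. Thus $u^2\in U$, and $K_I$ agrees with $K_I''$ on $U$.
\end{proof}

Choose an ordered homogeneous basis $u_\alpha$ of $U$, and classes $y_\alpha\in\widetilde H^*(R)$ with $\langle y_\alpha,u_\beta\rangle=\delta_{\alpha\beta}$. Since the $u_\alpha$ are primitive,
$$\langle y_\alpha y_\beta,u_\gamma u_\delta\rangle~=~\delta_{\alpha\gamma}\delta_{\beta\delta}+\delta_{\alpha\delta}\delta_{\beta\gamma}~.$$
Put $\lambda^I_{\alpha\beta}=\langle K_I,u_\alpha u_\beta\rangle$. By Lemma \ref{squares} the classes
$$K'_I~=~K_I+\sum_{\alpha<\beta}\lambda^I_{\alpha\beta}\,y_\alpha y_\beta$$
vanish on $U\cdot U$. Define
\begin{equation}\label{lift}
\widetilde\K~=~\sum_Iw_I\otimes K_I'+\sum_I\sum_{\alpha<\beta}\lambda^I_{\alpha\beta}\,(w_I\,q^*y_\alpha)\otimes y_\beta\in H^{m+1}(B\times R,B\times *)~.
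\end{equation}
Its pullback along $(1,q):(BSG,BSO)\to(B\times R,B\times*)$ is $\K$. Fix a map to $K(\Z/2,m+1)$ representing $\widetilde\K$, and a homotopy of maps of pairs realizing this equality.

\begin{theorem}\label{kervaire}
For $n\geqslant5$ with $n\equiv1,2\pmod4$ the composition formula holds for all simply-connected smooth $n$-manifolds $M$, with abelian groups. Moreover,
$$L_{n+1}(\Z)\to\ST^{DIFF}(M)\to[M,G/O]\to L_n(\Z)$$
is an exact sequence of groups, with the Whitney sum on $[M,G/O]$.
\end{theorem}
\begin{proof}
Since $M$ is simply-connected, $\LL(M)\simeq\LL(*)$. The map
$$\arf~:~\Omega^{\infty+n-1}\LL(*)\to Z=K(\Z/2,m-n+1)$$
is an isomorphism on $\pi_1=L_n(\Z)$ and on $\pi_2=L_{n+1}(\Z)$. Composing $At_\sigma$ with it therefore does not change $\pi_0$ of the homotopy fibre in Proposition \ref{surgery} (ii). By the definition of $\K$, the composite is the following map. A lift of $\nu$ to $BSO$ gives a nullhomotopy of $\K\circ\nu:M\to K(\Z/2,m+1)$, and this is integrated over the fundamental cycle determined by $\rho$ to give a path in $Z$.

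Now $\TT^{DIFF}(M)$ is the space of paths in $\Map(M,R)$ from the constant map to $q\nu$. As $\K=(1,q)^*\widetilde\K$, the map just described is the map of path spaces induced by
$$\varphi~:~\Map(M,R)\to Z~;~h\mapsto\int_M\widetilde\K\circ(\nu,h)~.$$
All of this depends only on the triple $(M,\nu,\rho)$, and is natural. Lemma \ref{criterion} gives the composition formula, and the surgery sequence is the homotopy exact sequence of $\varphi$.

It remains to prove that $\pi_1(\F_M)$ is abelian. For $n\equiv2\pmod4$ it is a subgroup of $[M,G/O]$. For $n\equiv1\pmod4$ it is a central extension of $[M,G/O]$ by a quotient of $\pi_2(Z)=\Z/2$. Given $a,a':M\to G/O=\Omega R$, consider the torus in $\Map(M,R)$ adjoint to
$$H~:~S^1\times S^1\times M\to R~;~(s,s',x)\mapsto a(x)(s)\cdot a'(x)(s')~.$$
Since $M$ is smooth, $q\nu$ is nullhomotopic, and the second sum in \eqref{lift} does not contribute to the cohomology class of $\varphi$. The value of this class on the torus is thus
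$$\sum_I\bigl\langle K_I',\,H_*\bigl([S^1\times S^1]\times(w_I(\nu)\cap[M])\bigr)\bigr\rangle~.$$
The homology classes here lie in $U\cdot U$, so the value is $0$. Hence the torus lifts to $\F_M$, and $a$, $a'$ have commuting lifts in $\pi_1(\F_M)$.
\end{proof}

\section{The signature and the failure of the composition formula}

Fix $k\geqslant2$. In terms of the Bernoulli numbers $B_{2r}$,
$$\log\frac{x}{\tanh x}~=~\sum_{r\geqslant1}c_rx^{2r}~,\qquad c_r~=~\frac{2^{2r}(2^{2r-1}-1)B_{2r}}{r\,(2r)!}~.$$

\begin{lemma}\label{prime}
There are a prime $p\geqslant4k-1$ and integers $i,j\geqslant1$ with $i+j=k$ such that
$$d~=~v_p(c_k)-v_p(c_ic_j)~\geqslant~1~.$$
\end{lemma}
\begin{proof}
By Zsigmondy's theorem \cite{zs} there is a prime $p$ modulo which $2$ has order exactly $2k-1$. Then $2(2k-1)$ divides $p-1$, so $p\geqslant4k-1>2k+1$. It follows that $v_p(c_r)=v_p(B_{2r})$ for $r<k$, and that $v_p(c_k)>v_p(B_{2k})$. Euler's identity
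$$(2k+1)B_{2k}~=~-\sum_{i=1}^{k-1}\binom{2k}{2i}B_{2i}B_{2k-2i}$$
shows that $v_p(B_{2k})\geqslant v_p(B_{2i}B_{2k-2i})$ for some $i$.
\end{proof}

Fix such $p,i,j$, and put $a=4i$, $b=4j$, $\Lambda=\Z_{(p)}$. Write $H^{4*}(Y)=\bigoplus_{r\geqslant1}H^{4r}(Y;\Lambda)$. For $\xi\in[Y,G/O]$ let
$$z(\xi)~=~\sum_rz_r(\xi)\in H^{4*}(Y)$$
be the sum of the Newton polynomials in the Pontrjagin classes of the underlying virtual bundle. The sign of the bundle is chosen so that, for a normal map, it is the tangent bundle of the domain minus that of the target. The $\mathcal L$-class of the bundle is $\exp(\sum c_rz_r)$.

\begin{lemma}\label{local}
Let $Y$ be a finite complex of dimension $\leqslant4k+2$.

{\rm(i)} The map $z:[Y,G/O]\otimes\Lambda\to H^{4*}(Y)$ is an isomorphism.

{\rm(ii)} Suppose that $H^*(Y;\Z[1/p])$ is free. Let $\phi$ be a self-equivalence of $Y$ acting trivially on it, with $(\phi^*)^p=1$ on $H^{4*}(Y)$. Then $\xi\in[Y,G/O]$ is fixed by some power of $\phi$ with exponent prime to $p$ if and only if $\phi^*z(\xi)=z(\xi)$.

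{\rm(iii)} Suppose that $Y$ is a smooth $4k$-manifold with zero rational Pontrjagin classes, that $H^{4*}(Y)$ is rationally confined to degrees $a,b,4k$, and that its triple products are rationally zero. Then the signature obstruction $\theta(\xi)\in L_{4k}(\Z)=\Z$ is given by
$$8\theta(\xi)~=~c_k\langle z_k,[Y]\rangle+c_ic_jQ(z)~,\qquad Q(z)~=~\tfrac12\langle z^2,[Y]\rangle~,\quad z=z(\xi)~.$$
\end{lemma}
\begin{proof}
(i) The groups $\pi_r(SG)$ have no $p$-torsion for $r\leqslant2p-4$, and $2p-4\geqslant4k+2$. So we may replace $G/O$ by $BSO$. By Bott's theorem $z_r$ sends a generator of $\pi_{4r}(BSO)$ to $\pm r(2r-1)!$ times $1$ or $2$, which is a unit of $\Lambda$ for $r\leqslant k$. Thus $BSO\to\prod_{r\leqslant k}K(\Lambda,4r)$ is a $p$-local isomorphism on homotopy groups in degrees $\leqslant4k+3$. The $z_r$ are additive.

(ii) Necessity follows from $(\phi^*)^p=1$. Conversely, if $\phi^*z(\xi)=z(\xi)$ then by (i) the orbit of $\xi$ lies in $\xi+A'$, where $A'$ is the finite group of elements of order prime to $p$. The Atiyah-Hirzebruch spectral sequence shows that $\phi^*$ is unipotent on $[Y,G/O]\otimes\Z[1/p]$, and hence on $A'$. Its order on $\xi+A'$ therefore divides a power of $|A'|$.

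(iii) The signature theorem gives $8\theta(\xi)=\langle\exp(\sum c_rz_r),[Y]\rangle$.
\end{proof}

We next construct the diffeomorphisms. Let $4\leqslant a\leqslant n-3$. Attach an $a$-handle to $S^{a-1}\times D^{n+1-a}$ along the connected sum of $p$ parallel framed copies of $S^{a-1}$, and let $V_a$ be the product of the result with $[0,1]$. This is an $(n+1)$-dimensional handlebody, homotopy equivalent to $S^{a-1}\cup_pe^a$. Let $\tau\in H^a(V_a)=\Z/p$ be dual to the $a$-handle.

The boundary $C_a=\partial V_a$ is a double, and is a simply-connected rational homology $n$-sphere. Its cohomology in the intermediate degrees is
$$(\Z/p)\tau\oplus(\Z/p)\tau^*~,\qquad|\tau|=a~,\quad|\tau^*|=n+1-a~.$$
The class $\tau$ has zero self-linking, since it comes from $V_a$. So its linking number with $\tau^*$ is nonzero.

\begin{lemma}\label{slide}
The boundary connected sum $(S^a\times D^{n+1-a})\,\natural\,V_a$ has a diffeomorphism $\Phi$ which is the identity near a sphere $S^a\times\{y'\}$ in the boundary, and satisfies
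$$\Phi^*e~=~e+\tau~,\qquad\Phi^*\tau~=~\tau~,$$
where $e$ generates $H^a(S^a\times D^{n+1-a})$.
\end{lemma}
\begin{proof}
Slide the $a$-handle $h'$ of $V_a$ over the $a$-handle $h$ of the first summand. As $h$ is attached along a trivially framed unknot, the new attaching sphere of $h'$ can be moved back to the old one across a spanning disc. Altogether the framed attaching sphere travels round a loop of embeddings which sweeps once over a sphere $S^a\times\{y\}$.

Isotopy extension gives a diffeomorphism of the handlebody without $h'$. It is supported near this sphere and an arc, and it fixes the attaching region of $h'$. Extend it by the identity of $h'$. The result is the identity near a parallel sphere. On cellular chains it sends $h'$ to $h'+h$ and fixes the other handles.
\end{proof}

Since $\Phi$ is the identity near a boundary point, it extends by the identity over further boundary connected sums, and its restriction to the boundary extends over connected sums.

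\begin{theorem}\label{failure}
For every $n\geqslant7$ there is a smooth $n$-manifold $M$ such that no group structure on $\ST^{DIFF}(M)$ is preserved by the orientation-preserving diffeomorphisms of $M$. If $n\equiv0,3\pmod4$ then $M$ can be taken to be simply-connected.
\end{theorem}
\begin{proof}
A diffeomorphism $\phi$ of $M$ acts on $\ST^{DIFF}(M)$ by composition, and $\eta(\phi x)=(\phi^{-1})^*\eta(x)$. Let $\Per(\phi)$ be the set of structures fixed by $\phi^m$ for some $m$ prime to $p$. If $\phi$ preserves a group structure then $\Per(\phi)$ is a subgroup. We shall exhibit diffeomorphisms for which these sets cannot all be subgroups.

\smallskip
\noindent{\it Case 1: $n=4k+t$ with $t=0,1,2$.} Let
$$M_0~=~(S^a\times S^b)\,\#\,C_a\,\#\,C_b~,\qquad M~=~M_0\times(S^1)^t~,$$
with $C_a$, $C_b$ of dimension $4k$. The cohomology of $M_0$ lies in degrees $\equiv0,1\pmod4$, so $H^{4*}(M)=H^{4*}(M_0)$. This module is generated by the top class, the classes $e,e'$ of the two sphere factors, and the classes $\tau,\tau'$ of degrees $a,b$ from $C_a,C_b$.

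Lemma \ref{slide} gives a diffeomorphism $\phi$ of $M_0$ which sends $e$ to $e+\tau$ and fixes the other generators. Here $e'$ is fixed because it is Poincar\'e dual to $S^a\times\{y'\}$. By symmetry there is a $\phi'$ which sends $e'$ to $e'+\tau'$ and fixes the others. Take their products with the identity of $(S^1)^t$.

For $x\in\ST^{DIFF}(M)$ let $u,u'\in\Lambda$ be the coefficients of $e,e'$ in $z(\eta(x))$. By Shaneson's splitting \cite{shaneson} of $L_*(\Z[\Z^t])$, the restriction of $\eta(x)$ to $M_0$ has zero signature obstruction. Lemmas \ref{prime} and \ref{local} (iii) then show that $p$ divides $uu'$.

The same splitting gives $L_{n+1}(\Z[\Z^t])=(\Z/2)^t$, so the fibres of $\eta$ have at most $4<p$ elements. Hence by Lemma \ref{local} (ii)
$$\Per(\phi)~=~\{x:p\mid u\}~,\qquad\Per(\phi')~=~\{x:p\mid u'\}~,$$
and $\ST^{DIFF}(M)$ is the union of these two sets.

Both sets are proper. Indeed, some normal invariant of $M_0$ has $z$ equal to a unit multiple of $e$. Its surgery obstruction is zero, so it comes from a structure on $M_0$, and the product of this structure with $(S^1)^t$ is not in $\Per(\phi)$. The same applies to $e'$ and $\phi'$. But no group is a union of two proper subgroups.

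\smallskip
\noindent{\it Case 2: $n=4k-1$.} Let $W$ be the boundary connected sum of two copies of $S^a\times D^b$ and two copies of $V_a$, and let $M=\partial W$. For $x\in\ST^{DIFF}(M)$ write
$$z~=~z(\eta(x))~=~z'+w~,$$
where
$$z'=u_1e_1+u_2e_2+t_1\tau_1+t_2\tau_2\in H^a(W;\Lambda)\subset H^a(M;\Lambda)~,\qquad w=w_1\tau_1^*+w_2\tau_2^*~,$$
with $u_r\in\Lambda$ and $t_s,w_s\in\Z/p$.

For $r,s\in\{1,2\}$ Lemma \ref{slide} gives a diffeomorphism $\Phi_{rs}$ of $W$ sending $e_r$ to $e_r+\tau_s$, and fixing the other generators of $H^a(W)$. Its restriction $\phi_{rs}$ to $M$ also fixes $\tau_1^*,\tau_2^*$. This is clear except for $\tau_s^*$. As the linking form and $\tau_s$ are preserved, $\tau_s^*$ goes to $\tau_s^*+\lambda\tau_s$ for some $\lambda$. Then $\lambda=0$ for reasons of degree if $a\neq b$, and by comparing self-linking numbers if $a=b$.

Let $\mathfrak a$ be the ideal $(p^d,u_1,u_2)$ of $\Lambda$. We claim that
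\begin{equation}\label{per}
x\in\Per(\phi_{rs})\iff p\mid u_r\ \text{ and }\ \bigl(w_s=0\ \text{ or }\ u_r/p\in\mathfrak a\bigr)~.
\end{equation}
By Lemma \ref{local} (ii) the condition $p\mid u_r$ is necessary. Assuming it, choose $m$ prime to $p$ such that $\psi=\phi_{rs}^m$ fixes $\eta(x)$, and let $\Psi=\Phi_{rs}^m$. The mapping torus $T(\psi)$ is the boundary of $T(\Psi)$. Let $\delta:H^{*-1}(M)\to H^*(T(\psi))$ be the map in the Wang sequence.

We first check that Lemma \ref{local} (iii) applies to $T(\psi)$. The rational cohomology of $T(\Psi)$ lies in degrees $0,1,a,a+1$, and in degree $a$ it injects into that of $W$. So the rational Pontrjagin classes of $T(\Psi)$ and $T(\psi)$ vanish. Rationally, $H^{4*}(T(\psi))$ lies in degrees $a,b,4k$, and is spanned by restrictions from $T(\Psi)$ and by the image of $\delta$. The product of two classes of the same kind is zero, and hence so are all triple products.

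The extensions $\widetilde\xi$ of $\eta(x)$ to $T(\psi)$ are obtained by closing up the normal bordisms from $x$ to $\psi x$. By Novikov additivity, $\theta(\widetilde\xi)$ is the obstruction of the bordism. Thus $\psi x$ is the translate of $x$ by $\pm\theta(\widetilde\xi)\in L_{4k}(\Z)$, and the stabilizer of $x$ in $L_{4k}(\Z)$ consists of the differences between the values of $\theta$ on the various extensions.

Changing the extension adds $\delta\mu$ to $\widetilde z=z(\widetilde\xi)$, where $\mu$ ranges over a subgroup which generates $H^{b-1}(M;\Lambda)\oplus H^n(M;\Lambda)$ over $\Lambda$. This changes $Q(\widetilde z)$ by $\pm\langle z\mu,[M]\rangle$. By Lemma \ref{local} (iii) and Poincar\'e duality, the stabilizer therefore generates the ideal $c_ic_j\mathfrak a\neq0$ of $\Lambda$. Since $\psi$ commutes with the action of $L_{4k}(\Z)$, we obtain
$$x\in\Per(\phi_{rs})\iff Q(\widetilde z)\in\mathfrak a~.$$
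Moreover $Q(\widetilde z)$ modulo $\mathfrak a$ can be computed from any extension of $z$ to $H^{4*}(T(\psi))$.

Extend $z'$ to a class $\widetilde z'$ restricted from $T(\Psi)$. To extend $w$, write it as the Bockstein of $\alpha\in H^{b-1}(M;\Z/p)$. Lift $\alpha$ to a $\Lambda$-cochain $\bar\alpha$, so that $d\bar\alpha=p\bar w$ with $\bar w$ representing $w$. As $\psi^*w=w$, there is a cochain $\beta$ with $\psi^*\bar w-\bar w=d\beta$, and then
$$\omega~=~\psi^*\bar\alpha-\bar\alpha-p\beta$$
is a cocycle. In the algebraic mapping cone of $\psi^*-1$ the pair $(\bar w,\beta)$ defines an extension $\widetilde w$ of $w$ with $p\widetilde w=\pm\delta[\omega]$. Both $\widetilde z'$ and $\widetilde w$ have rationally zero square, so
$$Q(\widetilde z'+\widetilde w)~=~\pm\frac1p(u_1\omega_1+u_2\omega_2)~,\qquad\omega_l~=~\langle e_l\,[\omega],[M]\rangle~.$$
Modulo $p$,
$$\omega_l~\equiv~\langle e_l(\psi^*\alpha-\alpha),[M]\rangle~=~\bigl\langle\bigl((\psi^{-1})^*e_l-e_l\bigr)\alpha,[M]\bigr\rangle~.$$
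This is $0$ for $l\neq r$, and is $-m\langle\tau_s\alpha,[M]\rangle$ for $l=r$. The last pairing is the linking number of $\tau_s$ and $w$, so it is nonzero exactly when $w_s\neq0$. Consequently $Q(\widetilde z)$ lies in $\mathfrak a$ if $w_s=0$, and is otherwise congruent modulo $\mathfrak a$ to a unit multiple of $u_r/p$. This proves \eqref{per}.

Since $L_n(\Z)=0$, every normal invariant comes from a structure. For $l=1,2$ choose a structure $x_l$ whose class $z$ is a unit multiple of $pe_l+\tau_l^*$. For these $\mathfrak a=(p)$. By \eqref{per}, $x_l$ belongs to $\Per(\phi_{rs})$ if and only if $(r,s)\neq(l,l)$.

Suppose that the four sets $\Per(\phi_{rs})$ were subgroups, and let $x=x_1x_2$. Then $x$ lies in $\Per(\phi_{12})$ and $\Per(\phi_{21})$, but in neither $\Per(\phi_{11})$ nor $\Per(\phi_{22})$. Apply \eqref{per} to $x$. The first two conditions give $p\mid u_1$ and $p\mid u_2$. The third then gives $u_1/p\notin\mathfrak a$, and the fourth gives $w_2\neq0$. These contradict $x\in\Per(\phi_{12})$.
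\end{proof}

\begin{example}
For $k=2$ we have $c_1=1/3$ and $c_2=-7/90$, so $p=7$ and $i=j=d=1$. In dimension $8$ the counterexample is $(S^4\times S^4)\,\#\,C_4\,\#\,C_4$. The condition $7\mid uu'$ is the one found by Crowley \cite{crowley} for $S^4\times S^4$, and the torsion summands exhibit its two alternatives as the sets $\Per(\phi)$ and $\Per(\phi')$.

In dimension $7$, the first in which the composition formula fails, the counterexample is the $2$-connected manifold
$$M~=~(S^4\times S^3)\,\#\,(S^4\times S^3)\,\#\,C_4\,\#\,C_4~,\qquad H^4(M)~=~\Z^2\oplus(\Z/7)^4~.$$
The composition formula holds for $\ST^{TOP}(M)$ and $\ST^{PL}(M)$. No group structure on $\ST^{DIFF}(M)$ is preserved by all four diffeomorphisms $\phi_{rs}$.
\end{example}

\end{document}
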